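\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Mod{\operatorname{Mod}}
\newcommand\fmod{\operatorname{mod}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\coker{\operatorname{coker}}
\newcommand\Ab{\operatorname{\bf Ab}}
\newcommand\ca{\mathcal A}
\newcommand\cb{\mathcal B}
\newcommand\ce{\mathcal E}
\newcommand\ck{\mathcal K}
\newcommand\cl{\mathcal L}
\newcommand\cm{\mathcal M}
\newcommand\cn{\mathcal N}
\newcommand\cs{\mathcal S}
\newcommand\cu{\mathcal U}
\newcommand\cw{\mathcal W}
\newcommand\ints{\mathbb Z}


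\begin{document}
\title{Existence of enough relative pure injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $\cs$ of modules over any ring, we prove that there are enough $\cs$-pure injectives if and only if every module in $\cs$ is pure projective, and that this happens exactly when the $\cs$-pure monomorphisms are cofibrantly generated. We also prove that, for an uncountable regular cardinal $\lambda$, a locally finitely presentable additive category has enough $\lambda$-pure injectives if and only if it is pure semisimple. Both are theorems of ZFC. For modules, the second was known under the assumption that $0^\sharp$ does not exist.
\end{abstract}

\maketitle

\section{Introduction}
Each set $\cs$ of modules determines a notion of purity \cite{W}: a short exact sequence is \emph{$\cs$-pure} if $\Hom(M,-)$ keeps it exact for all $M\in\cs$. This is one of the basic constructions of relative homological algebra (see the survey \cite{Sk}). The finitely presented modules give ordinary purity, the finitely generated ones give the finitely split sequences of \cite{Az}, and a generator gives the exact structure studied in \cite{Gi}. The modules with fewer than $\lambda$ generators and relations give $\lambda$-purity, a standard tool in the theory of accessible categories \cite{AR}. There are always enough $\cs$-pure projectives. If the modules in $\cs$ are finitely presented, it is classical that there are enough $\cs$-pure injectives as well.

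For which other sets $\cs$ are there enough injectives? The case that has received the most attention is $\lambda$-purity for uncountable $\lambda$, see \cite{ST,CS}. The best result we know of is due to Cort\'es-Izurdiaga and \v Saroch \cite{CS}: if $0^\sharp$ does not exist, then $\Mod_R$ has enough $\lambda$-pure injectives only when $R$ is right pure semisimple. They deduce it from the fact that, under this hypothesis, $\lambda$-pure injective modules are pure injective. Large cardinals do produce new $\lambda$-pure injectives (Example~\ref{compact}), which leaves open whether they can produce enough of them.

We settle the question in ZFC, for all rings and all sets $\cs$. There are enough $\cs$-pure injectives if and only if $\cs$ consists of pure projective modules, and in that case the $\cs$-pure monomorphisms are cofibrantly generated (Theorem~\ref{main}). The same theorem answers the dual question of when a purity defined by a set of injectives has enough projectives. For $\lambda$-purity, we remove the set-theoretic hypothesis from the theorem of \cite{CS} and extend it to all locally finitely presentable additive categories (Corollary~\ref{lambda}). \v Saroch's solution \cite{Sa} of Auslander's problem on right almost split maps is a special case of our argument (Remark~\ref{almost}).

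We take our approach from Lieberman, Positselski, Rosick\'y and Vasey \cite{LPRV}, who treat ordinary purity by passing to a Grothendieck representation category, where purity becomes exactness, and then pulling cofibrant generation back. For sufficiency, we apply their argument to a Gabriel quotient of the upper representation category. For necessity, which is the substantial direction, we pass to the lower representation category, where pure projectivity becomes projectivity, and add two ingredients. The first is a version of the tree modules of \cite{SlT,Sa}, combined with a counting argument that goes back to Hunter \cite{Hu}. The second is a criterion that we have not seen before: a module is projective as soon as its identity can be reached from maps of rank one by transfinitely iterating pointwise finite sums (Proposition~\ref{devissage}). This criterion takes the place of almost free modules, whose existence depends on set theory.

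We close with examples showing that, in the main theorem, sets cannot be replaced by classes, and pure projective modules cannot be replaced by finitely presented ones.

\section{Preliminaries}
Rings are unital, and modules are right modules unless stated otherwise. We refer to \cite{AR} for locally presentable categories.

\begin{defi}
Let $\cs$ and $\cw$ be classes of modules. A short exact sequence
\begin{equation}\tag{$*$}
0\longrightarrow X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }Z\longrightarrow 0
\end{equation}
is \emph{$\Hom(\cs,-)$-exact}, or \emph{$\cs$-pure}, if $\Hom(M,g)$ is surjective for all $M\in\cs$. It is \emph{$\Hom(-,\cw)$-exact} if $\Hom(f,W)$ is surjective for all $W\in\cw$. The class of all sequences of the first kind is \emph{projectively generated} by $\cs$, and the class of all sequences of the second kind is \emph{injectively generated} by $\cw$.

Let $\ce$ be a class of short exact sequences. The maps $f$ and $g$ occurring in its members are the \emph{$\ce$-monomorphisms} and \emph{$\ce$-epimorphisms}. A module $W$ is \emph{$\ce$-injective} if all members of $\ce$ are $\Hom(-,W)$-exact, and $\ce$ \emph{has enough injectives} if every module admits an $\ce$-monomorphism to an $\ce$-injective module. The projective notions are dual.
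\end{defi}

\begin{rem}\label{ext}
(1) By the long exact sequences, $(*)$ is $\Hom(M,-)$-exact if and only if $\Ext^1(M,f)$ is injective, and it is $\Hom(-,W)$-exact if and only if $g^*=\Ext^1(g,W)$ is injective.

(2) A pullback of a $\Hom(-,W)$-exact sequence is $\Hom(-,W)$-exact: extend a given map $X\to W$ to $Y$ and compose with the projection from the pullback.

(3) If $\ce$ is projectively generated and has enough injectives, then it is injectively generated by the $\ce$-injectives. Indeed, suppose that $(*)$ is $\Hom(-,W)$-exact for every $\ce$-injective $W$. Then some $\ce$-monomorphism $X\to W$ factors through $f$, so $(*)$ lies in $\ce$ by (1). Dually, an injectively generated class with enough projectives is projectively generated by its projectives.

(4) The class projectively generated by a set $\cs$ has enough projectives, since the canonical map to $Z$ from the sum of the modules $M^{(\Hom(M,Z))}$, $M\in\cs\cup\{R\}$, is an $\cs$-pure epimorphism. Its projectives are therefore the summands of direct sums of modules from $\cs\cup\{R\}$.
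\end{rem}

A class of morphisms is \emph{cofibrantly generated} if it is the least class that contains some given set and is closed under pushouts, transfinite compositions and retracts. We use three facts about this notion.

\begin{rem}\label{cof}
(1) If $\cm$ is cofibrantly generated in a locally presentable category, then every object has a morphism in $\cm$ to an object injective with respect to $\cm$. This is the small object argument \cite[1.3]{Be}.

(2) The monomorphisms of a Grothendieck category are cofibrantly generated \cite[1.12]{Be}.

(3) The preimage of a cofibrantly generated class under a colimit preserving functor between locally presentable categories is cofibrantly generated \cite[3.8]{MR}.
\end{rem}

Now let $\ck$ be a locally finitely presentable additive category and $\ca$ a skeleton of its finitely presentable objects. Its \emph{lower representation category} is the category $\Mod_\ca$ of additive functors $\ca^{\mathrm{op}}\to\Ab$, which we call $\ca$-modules. Let $H:\ck\to\Mod_\ca$ send $X$ to the restriction of $\Hom(-,X)$.

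\begin{rem}\label{lower}
(1) The functor $H$ is fully faithful and preserves products, coproducts and directed colimits. Its essential image consists of the \emph{flat} $\ca$-modules, that is, the directed colimits of representables \cite[1.4]{CB}. Flat modules are closed under direct sums, summands, directed colimits, extensions and kernels of epimorphisms.

(2) A sequence $(*)$ in $\ck$ is \emph{pure exact} if $H$ makes it exact. So pure exact sequences are the same as short exact sequences of flat $\ca$-modules. An object $M$ is \emph{pure projective} if all of them are $\Hom(M,-)$-exact. Equivalently, $HM$ is projective, or $M$ is a summand of a coproduct of finitely presentable objects \cite[\S3]{CB}. \emph{Pure injectives} are defined dually.

(3) The category $\ck$ is \emph{pure semisimple} if all its objects are pure projective. For this it suffices that colimits of countable chains in $\ca$ be pure projective. This is Bass's theorem on perfect rings \cite{Ba}, in its form for rings with several objects \cite{Ha}.

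(4) Let $\Lambda$ be the ring obtained by adjoining a unit to $\bigoplus_{A,A'\in\ca}\Hom(A,A')$. Sending $X$ to $\bigoplus_A X(A)$ identifies $\Mod_\ca$ with a full subcategory of $\Mod_\Lambda$ closed under submodules, quotients, extensions and direct sums. The representables become the summands $1_A\Lambda$ of $\Lambda$. We use this to speak of elements of $\ca$-modules and to apply Remark~\ref{ext}(1),(2) to them.
\end{rem}

For a regular cardinal $\lambda$, the \emph{$\lambda$-pure monomorphisms} of $\ck$ are the $\lambda$-directed colimits of split monomorphisms \cite[2.30]{AR}. If $hf$ is $\lambda$-pure then so is $f$ \cite[2.28]{AR}. Objects injective with respect to these maps are \emph{$\lambda$-pure injective}, and there are \emph{enough} of them if every object has a $\lambda$-pure monomorphism to one.

\begin{rem}\label{lpure}
The $\lambda$-pure monomorphisms are exactly the maps $f$ in pure exact sequences $(*)$ that are $\Hom(M,-)$-exact for all $\lambda$-presentable $M$. In one direction, a $\lambda$-pure monomorphism and its cokernel form a $\lambda$-directed colimit of split sequences, and $\Hom(M,-)$ preserves this colimit. In the other, write $Z$ as a $\lambda$-directed colimit of $\lambda$-presentable objects $Z_i$. The pullbacks of $(*)$ to the $Z_i$ split, and $(*)$ is their colimit.
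\end{rem}

One might hope to show that every relative injective is pure injective, and then to conclude that there are too few of them. The following known example (compare \cite{CS}) shows that large cardinals obstruct this.

\begin{exam}\label{compact}
If $\lambda$ is strongly compact, then $\ints$ is $\lambda$-pure injective in $\Ab$, although it is not pure injective. Let $X\subseteq Y$ be $\lambda$-pure and $u:X\to\ints$ a homomorphism. For each $a\subseteq Y$ with $|a|<\lambda$, the inclusion $X\subseteq X+\langle a\rangle$ splits, so $u$ extends to a homomorphism $u_a$ on $X+\langle a\rangle$. Take a fine $\lambda$-complete ultrafilter on the set of all such $a$. For each $y\in Y$, the value $u_a(y)$ is defined and constant almost everywhere, and these values define an extension of $u$ to $Y$.
\end{exam}

We will therefore use the existence of enough injectives to constrain the projectives.

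\section{Relative purity in representation categories}

We begin with the criterion for projectivity. Until the end of its proof, $\Lambda$ may be any ring.

\begin{defi}
A family $(\varphi_i)_{i\in I}$ in $\Hom_\Lambda(M,L)$ is \emph{summable} if, for each $x\in M$, we have $\varphi_i(x)=0$ for all but finitely many $i$. Its sum is then defined pointwise. Let $\Sigma(M,L)$ be the smallest subset of $\Hom_\Lambda(M,L)$ that contains all maps factoring through $\Lambda$ and is closed under sums of summable families.
\end{defi}

The set $\Sigma(M,L)$ is built in transfinitely many stages, so each of its members has an ordinal \emph{height}. The maps of height zero are those factoring through $\Lambda$, and any other member is the sum of a summable family of members of smaller height. By induction on height, $h\circ\Sigma(M,L)\subseteq\Sigma(M,L')$ for every $h:L\to L'$. Taking $h=-1$ shows that $\Sigma(M,L)$ is a subgroup.

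Recall that a module $X$ is \emph{Mittag-Leffler} if $X\otimes\prod_jQ_j\to\prod_j(X\otimes Q_j)$ is injective for every family of left modules $Q_j$. Pure submodules of flat Mittag-Leffler modules are flat Mittag-Leffler, and countably generated flat Mittag-Leffler modules are projective (\cite[II.2]{RG}, see also \cite[Chapter 3]{GT}). Each submodule $Q$ of a product $\prod_jQ_j$ of left modules defines an additive functor
$$
F(X)=\ker\Big(X\otimes Q\longrightarrow\prod_j(X\otimes Q_j)\Big).
$$
Call a homomorphism \emph{negligible} if all these functors send it to zero.

\begin{lemma}\label{negl}
\begin{enumerate}
\item A module $X$ is flat Mittag-Leffler if and only if $1_X$ is negligible. Any map factoring through such a module is negligible.
\item The sum of a summable family of negligible maps is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $X$ is flat Mittag-Leffler, the map defining $F(X)$ is a composite of two injections. Conversely, suppose that all $F(X)$ vanish. Products with one factor give flatness, and $Q=\prod_jQ_j$ gives the Mittag-Leffler property. The second assertion follows by functoriality.

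(2) Let $\varphi=\sum_i\varphi_i$ have domain $X$, and let $z=\sum_{r=1}^nx_r\otimes q_r\in F(X)$. Only finitely many $\varphi_i$ are nonzero on some $x_r$. Hence $(\varphi\otimes1)(z)$ is a finite sum of elements $(\varphi_i\otimes1)(z)$, each of which is zero.
\end{proof}

The next proof is a d\'evissage in the manner of Kaplansky \cite{Ka}. The device of working with finitely many closed sets at once comes from Davies \cite{D}.

\begin{propo}\label{devissage}
If $1_M\in\Sigma(M,M)$, then $M$ is projective.
\end{propo}
\begin{proof}
Write $\Sigma=\Sigma(M,M)$. For each $\psi\in\Sigma$ of height zero, fix $m_\psi\in M$ with $\psi(M)\subseteq m_\psi\Lambda$. For each $\psi$ of positive height, fix a summable family $(\psi_i)$ of members of smaller height with sum $\psi$. Call a subset $C$ of the disjoint union $M\sqcup\Sigma$ \emph{closed} if $1_M\in C$ and, for every $\psi\in C\cap\Sigma$,
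\begin{itemize}
\item $\psi(x)\in C$ for all $x\in C\cap M$;
\item if $\psi$ has height zero, then $m_\psi\in C$;
\item if $\psi$ has positive height and $x\in C\cap M$, then the finitely many $\psi_i$ with $\psi_i(x)\ne0$ belong to $C$.
\end{itemize}
These conditions are finitary. So the closure of a set $E$ has cardinality at most $|E|+\aleph_0$, and closure commutes with directed unions.

Let $N_C$ be the submodule generated by $C\cap M$, and let $\psi\in C\cap\Sigma$. Then $\psi(N_C)\subseteq N_C$. If $\psi$ has height zero, then $\psi(M)\subseteq N_C$. If $\psi$ has positive height, then each $\psi_i$ either lies in $C$ or vanishes on $N_C$, and in both cases $\psi_i(N_C)\subseteq N_C$.

\smallskip
\emph{Claim 1. If $C_1,\dots,C_k$ are closed, $k\geq0$, and $N=N_{C_1}+\dots+N_{C_k}$, then $M/N$ is flat Mittag-Leffler.}

We use induction on $k$. Each $\psi\in\Sigma\cap C_1\cap\dots\cap C_k$ induces an endomorphism $\bar\psi$ of $M/N$. We show, by a second induction on the height of $\psi$, that $\bar\psi$ is negligible. The case $\psi=1_M$ then gives the claim.

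Suppose that $\psi$ has height zero. If $k=0$ then $\bar\psi=\psi$ factors through $\Lambda$, and if $k>0$ then $\bar\psi=0$.

Suppose that $\psi$ has positive height. Each $\psi_i$ preserves each $N_{C_j}$, so $\bar\psi$ is the sum of the summable family of induced maps $\bar\psi_i$. If $\psi_i$ lies in all the $C_j$, then $\bar\psi_i$ is negligible by the induction on height. Otherwise $\psi_i\notin C_l$ for some $l$. Then $\psi_i$ vanishes on $N_{C_l}$, so it maps $N$ into $N'=\sum_{j\neq l}N_{C_j}$. Thus $\bar\psi_i$ factors as
$$
M/N\longrightarrow M/N'\longrightarrow M/N,
$$
and $M/N'$ is flat Mittag-Leffler by the induction on $k$. Hence all $\bar\psi_i$ are negligible, and so is $\bar\psi$, by Lemma~\ref{negl}.

\smallskip
\emph{Claim 2. If $N$ is as in Claim 1 and $C$ is closed, then $(N_C+N)/N$ is projective.}

We use induction on $|C|$, for all $k$ and $C_1,\dots,C_k$ simultaneously. Suppose that $C$ is countable. By Claim 1, $M/N$ is flat Mittag-Leffler and $M/(N_C+N)$ is flat. So $(N_C+N)/N$ is a countably generated pure submodule of a flat Mittag-Leffler module, and hence projective.

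Suppose that $|C|=\kappa$ is uncountable. Enumerate $C$ in type $\kappa$, and let $C^\alpha$ be the closure of the first $\alpha$ elements. Then $|C^\alpha|<\kappa$ for $\alpha<\kappa$, and the modules $(N_{C^\alpha}+N)/N$ form a continuous chain with union $(N_C+N)/N$. The first term is projective by the induction hypothesis. So is each quotient $(N_{C^{\alpha+1}}+N)/(N_{C^\alpha}+N)$, by the hypothesis applied to $C^{\alpha+1}$ and the list $C_1,\dots,C_k,C^\alpha$. The union is then isomorphic to the direct sum of these projective modules.

\smallskip
Finally, apply Claim 2 with $k=0$ and $C=M\sqcup\Sigma$.
\end{proof}

We return to a locally finitely presentable additive category $\ck$, with $\ca$ and $\Lambda$ as in Remark~\ref{lower}. The next lemma takes place in $\Mod_\ca$.

\begin{lemma}\label{tree}
Let $\theta$ be an infinite regular cardinal, $L$ the colimit of a chain $(L_\alpha)_{\alpha<\theta}$ of flat modules, and $W$ any module. There is an epimorphism $\sigma:T\to L$, with $T$ flat, such that
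\begin{enumerate}
\item $\sigma^*:\Ext^1(L,W)\to\Ext^1(T,W)$ is injective;
\item if $M$ satisfies $\Hom(M,L_\alpha)=\Sigma(M,L_\alpha)$ for all $\alpha<\theta$, then $\sigma\psi\in\Sigma(M,L)$ for every $\psi:M\to T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=\bigoplus_{\alpha<\theta}L_\alpha$, let $p:P\to L$ be the canonical epimorphism, and put
$$
K_\alpha=\ker\Big(\bigoplus_{\beta\leq\alpha}L_\beta\longrightarrow L_\alpha\Big)\subseteq P.
$$
The $K_\alpha$ form an increasing chain with union $\ker p$. Since $\bigoplus_{\beta\leq\alpha}L_\beta=K_\alpha\oplus L_\alpha$, there is an idempotent $\rho_\alpha:P\to P$ with image $K_\alpha$.

Choose a strong limit cardinal $\mu>|P|+|W|+\theta$ of cofinality $\theta$. Then $\mu^{<\theta}=\mu$ and $\mu^\theta=2^\mu$. Let $B$ be the set of all functions $\theta\to\mu$. For $x\in P$ and $\eta\in B$, write $x_\eta$ for the copy of $x$ in the $\eta$-th summand of $P^{(B)}$. Define $T$ as the quotient of $P^{(B)}$ by the relations
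$$
x_\eta=x_\nu\qquad\text{whenever }\alpha<\theta,\ x\in K_\alpha\text{ and }\eta|\alpha=\nu|\alpha.
$$

We check that $T$ is flat. It is the directed colimit of the modules $T_E$, for finite nonempty $E\subseteq B$, defined in the same way with $E$ in place of $B$. If $E$ is a singleton, then $T_E=P$. Given $\eta\notin E$, let $\alpha$ be the largest ordinal such that $\eta|\alpha=\nu|\alpha$ for some $\nu\in E$, and fix such a $\nu$. If $\eta|\beta=\nu'|\beta$ with $\nu'\in E$, then $\beta\leq\alpha$ and so $\nu|\beta=\nu'|\beta$. Hence all the relations involving $\eta$ follow from those of $T_E$ together with $x_\eta=x_\nu$ for $x\in K_\alpha$. In other words, $T_E\to T_{E\cup\{\eta\}}$ is a pushout of the split monomorphism $K_\alpha\to P$, and
$$
T_{E\cup\{\eta\}}\cong T_E\oplus P/K_\alpha.
$$
By induction all $T_E$ are flat, and so is $T$.

The map $p$ induces an exact sequence
$$
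0\longrightarrow D\longrightarrow T\xrightarrow{\ q\ }L^{(B)}\longrightarrow0.
$$
As a group, $D$ is generated by the elements $x_\eta$ with $x\in K_\alpha$ for some $\alpha$. Such an element depends only on $x$ and $\eta|\alpha$, so $|D|\leq\mu$. For $J\subseteq B$, let $s_J:L^{(B)}\to L$ add up the coordinates in $J$, and put $\sigma_J=s_Jq$. This is an epimorphism if $J\neq\emptyset$. We show that some such $\sigma_J$ satisfies (1), and that every $\sigma_J$ satisfies (2).

Suppose that for each nonempty $J$ there is a nonzero $\xi_J\in\Ext^1(L,W)$ with $\sigma_J^*\xi_J=0$. The element
$$
s_J^*\xi_J\in\Ext^1(L^{(B)},W)\cong\Ext^1(L,W)^B
$$
has support exactly $J$ and lies in $\ker q^*$. Thus $|\ker q^*|\geq2^{|B|}=2^{2^\mu}$. But $\ker q^*$ is a quotient of $\Hom(D,W)$, which has at most $2^\mu$ elements. This contradiction gives (1).

Now let $M$ and $\psi$ be as in (2). Any map $M\to P$ is the sum of the summable family of its components, so $\Hom(M,P)=\Sigma(M,P)$. Put
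$$
\cb=\{J\subseteq B:\sigma_J\psi\in\Sigma(M,L)\}.
$$
If the sets $J_i$ are pairwise disjoint, then $(\sigma_{J_i}\psi)$ is summable with sum $\sigma_{\bigcup J_i}\psi$. So $\cb$ is closed under arbitrary disjoint unions. Since $\Sigma(M,L)$ is a group, $\cb$ also contains $J\setminus J'$ whenever it contains $J$ and $J'\subseteq J$.

For $\alpha<\theta$ and $t:\alpha\to\mu$, let $[t]=\{\eta\in B:\eta|\alpha=t\}$. Define $r_t:T\to P$ by
$$
r_t(x_\eta)=\begin{cases}x&\text{if }\eta\in[t],\\ \rho_\alpha(x)&\text{otherwise.}\end{cases}
$$
This respects the relations: if $x\in K_\beta$, $\eta|\beta=\nu|\beta$, and exactly one of $\eta,\nu$ lies in $[t]$, then $\beta<\alpha$ and $\rho_\alpha(x)=x$. Since $p\rho_\alpha=0$, we have $\sigma_{[t]}\psi=p(r_t\psi)$, and so $[t]\in\cb$. In particular, $B=[\emptyset]\in\cb$. For each $\eta\in B$,
$$
B\setminus\{\eta\}=\bigsqcup_{\alpha<\theta}\big([\eta|\alpha]\setminus[\eta|(\alpha+1)]\big).
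$$
Hence $\cb$ contains all singletons, and therefore all subsets of $B$.
\end{proof}

\begin{propo}\label{single}
Let $M$ and $W$ be objects of $\ck$. If every $\Hom(-,W)$-exact pure exact sequence is $\Hom(M,-)$-exact, then $M$ is pure projective.
\end{propo}
\begin{proof}
Identify $\ck$ with the flat $\ca$-modules. Let $\cl$ be the class of flat modules $L$ with $\Hom(M,L)=\Sigma(M,L)$. It contains the representables, as these are summands of $\Lambda$.

We show that $\cl$ contains the colimit $L$ of any well-ordered chain of its members. We may assume that the chain has no last term and, passing to a cofinal subchain, that its length is an infinite regular cardinal. Take $\sigma:T\to L$ from Lemma~\ref{tree}. The sequence $0\to\ker\sigma\to T\to L\to0$ consists of flat modules, and it is $\Hom(-,W)$-exact by part (1) of the lemma and Remark~\ref{ext}(1). By hypothesis, every map $M\to L$ factors through $\sigma$. So $L\in\cl$ by part (2).

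Closure under colimits of chains implies closure under directed colimits \cite[1.6, 1.7]{AR}. Thus $\cl$ contains every flat module. In particular $1_M\in\Sigma(M,M)$, and $M$ is a projective module by Proposition~\ref{devissage}.
\end{proof}

\begin{theo}\label{necessity}
Let $\cs$ and $\cw$ be classes of objects in a locally finitely presentable additive category, at least one of which is a set. Suppose that a pure exact sequence is $\Hom(\cs,-)$-exact if and only if it is $\Hom(-,\cw)$-exact. Then all objects of $\cs$ are pure projective and all objects of $\cw$ are pure injective.
\end{theo}
\begin{proof}
It suffices to prove the assertion about $\cs$, for then every pure exact sequence is $\Hom(-,\cw)$-exact. If $\cw$ is a set, apply Proposition~\ref{single} to its product.

Suppose that $\cs$ is a set, and let $M$ be its coproduct, so that $\Hom(\cs,-)$-exactness is the same as $\Hom(M,-)$-exactness. We again work with flat $\ca$-modules. To each non-split epimorphism $g:Y\to M$ with $Y$ flat, associate the right ideal
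$$
I(g)=g\circ\Hom(M,Y)\subseteq\End(M).
$$
For each right ideal $I$ arising in this way, choose one such epimorphism $g_I:Y_I\to M$ with $I(g_I)=I$. The short exact sequence it determines is not $\Hom(M,-)$-exact. So there are $W_I\in\cw$ and a nonzero $\xi_I\in\Ext^1(M,W_I)$ with $g_I^*\xi_I=0$. The right ideals form a set, so we can put $W=\prod_IW_I$.

We check the hypothesis of Proposition~\ref{single}. By Remark~\ref{ext}(2), it is enough to show that a $\Hom(-,W)$-exact sequence of flat modules ending in $M$ splits. Suppose that its epimorphism $g:Y\to M$ does not, and let $I=I(g)$. Consider the projection
$$
h:Y\times_MY_I\longrightarrow Y,
$$
which is an epimorphism of flat modules. Since $I(g)=I(g_I)$, every map $M\to Y$ lifts along $h$. By the hypothesis of the theorem, $h^*$ is therefore injective on $\Ext^1(Y,W_I)$. Also $g^*$ is injective on $\Ext^1(M,W_I)$, because $W_I$ is a summand of $W$. Hence $(gh)^*\xi_I\neq0$. This is impossible, as $gh$ factors through $g_I$.

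So $M$ is pure projective, and so are its summands.
\end{proof}

For the converse we take $\ck=\Mod_R$, so that $\ca=\fmod_R$ consists of the finitely presented modules. The \emph{upper representation category} $\cu$ is the Grothendieck category of additive functors from finitely presented left $R$-modules to $\Ab$. The functor $U:\Mod_R\to\cu$ given by $UX=X\otimes_R-$ preserves colimits. The following proof adapts that of \cite[3.11]{LPRV}. For the relation between exact structures and localizations of $\cu$, see also \cite{Sc}.

\begin{propo}\label{sufficiency}
Let $\cs$ be a set of pure projective $R$-modules. Then the $\cs$-pure monomorphisms are cofibrantly generated, and the class of $\cs$-pure sequences is injectively generated by a single module.
\end{propo}
\begin{proof}
For a finitely presented module $A$, choose a presentation $P_1\to P_0\to A\to0$ by finitely generated projectives, and put $\Tr A=\coker(P_0^*\to P_1^*)$. The transpose $\Tr$ is a duality between the categories of finitely presented right and left modules modulo projectives. So each $G\in\cu$ with $G(R)=0$ gives an $\ca$-module $G\Tr$. Define
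$$
\cn=\{G\in\cu: G(R)=0\text{ and }\Hom(HM,G\Tr)=0\text{ for all }M\in\cs\}.
$$
Evaluation at $R$ and the passage from $G$ to $G\Tr$ are exact and preserve direct sums. Each $HM$ is projective, and direct sums of $\ca$-modules embed in products. Hence $\cn$ is closed under subobjects, quotients, extensions and direct sums. The Gabriel quotient $\cu/\cn$ is thus a Grothendieck category, and the quotient functor is exact and preserves colimits. Let $V:\Mod_R\to\cu/\cn$ be its composite with $U$.

We claim that $f:X\to Y$ is an $\cs$-pure monomorphism if and only if $Vf$ is a monomorphism, that is, if and only if $G=\ker Uf$ lies in $\cn$. Since $G(R)=\ker f$, both conditions force $f$ to be injective, so we may complete $f$ to a sequence $(*)$. Tensoring $(*)$ with $P_0^*\to P_1^*$ and applying the snake lemma gives an exact sequence
$$
\Hom(A,Y)\longrightarrow\Hom(A,Z)\longrightarrow X\otimes\Tr A\longrightarrow Y\otimes\Tr A.
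$$
It yields an isomorphism of $\ca$-modules $G\Tr\cong\coker Hg$, which is Auslander's defect formula \cite{Au}. Since $HM$ is projective,
$$
\Hom(HM,G\Tr)\cong\coker\Hom(M,g)
$$
for $M\in\cs$. The claim follows.

Cofibrant generation now follows from Remark~\ref{cof}(2),(3). Moreover, $V$ has a right adjoint, being a colimit preserving functor between locally presentable categories. Let $W$ be the value of this adjoint at an injective cogenerator of $\cu/\cn$. Then $\Hom(f,W)$ is surjective exactly when $Vf$ is a monomorphism.
\end{proof}

\begin{theo}\label{main}
Let $R$ be a ring and $\ce$ a class of short exact sequences of $R$-modules. The following are equivalent.
\begin{enumerate}
\item $\ce$ is projectively generated by a set and has enough injectives.
\item $\ce$ is projectively generated by a set and the $\ce$-monomorphisms are cofibrantly generated.
\item $\ce$ is injectively generated by a set and has enough projectives.
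\item $\ce$ is projectively generated by a set of pure projective modules.
\end{enumerate}
In this case all $\ce$-projectives are pure projective and all $\ce$-injectives are pure injective. In particular, for a set $\cs$ of modules, there are enough $\cs$-pure injectives if and only if every member of $\cs$ is pure projective.
\end{theo}
\begin{proof}
By Proposition~\ref{sufficiency} and Remark~\ref{ext}(4), condition (4) implies (2) and (3). By Remark~\ref{cof}(1), condition (2) implies (1).

Assume (1) or (3). By Remark~\ref{ext}(3), $\ce$ is projectively generated by a class $\cs$ and injectively generated by a class $\cw$, one of which is a set. Theorem~\ref{necessity} shows that $\cs$ consists of pure projective modules. Each of these is a direct sum of countably generated modules \cite{Ka}, which are again pure projective. Up to isomorphism these summands form a set, and this set projectively generates $\ce$. So (4) holds.

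Finally, (4) implies that $\ce$ contains all pure exact sequences, which gives the remaining assertions.
\end{proof}

\begin{coro}\label{lambda}
Let $\ck$ be a locally finitely presentable additive category and $\lambda$ an uncountable regular cardinal. The following are equivalent.
\begin{enumerate}
\item $\ck$ has enough $\lambda$-pure injectives.
\item The $\lambda$-pure monomorphisms in $\ck$ are cofibrantly generated.
\item $\ck$ is pure semisimple.
\end{enumerate}
\end{coro}
\begin{proof}
Under (3), the split, $\lambda$-pure and pure monomorphisms coincide. Pure monomorphisms are cofibrantly generated by \cite[3.13]{LPRV}, so (2) holds. By Remark~\ref{cof}(1), condition (2) implies (1).

Assume (1). Let $\cs$ be a representative set of $\lambda$-presentable objects and $\cw$ the class of $\lambda$-pure injectives. By Remark~\ref{lpure}, a $\Hom(\cs,-)$-exact pure exact sequence is $\Hom(-,\cw)$-exact. Conversely, if a pure exact sequence $(*)$ is $\Hom(-,\cw)$-exact, then a $\lambda$-pure monomorphism from $X$ to an object of $\cw$ factors through $f$. So $f$ is $\lambda$-pure and $(*)$ is $\Hom(\cs,-)$-exact. By Theorem~\ref{necessity}, all $\lambda$-presentable objects are pure projective. As $\lambda$ is uncountable, they include the colimits of countable chains in $\ca$, and (3) follows from Remark~\ref{lower}(3).
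\end{proof}

A finitely generated module is pure projective if and only if it is finitely presented. Taking for $\cs$ the finitely generated modules, or the simple ones, we obtain the following.

\begin{coro}
The class of finitely split sequences of $R$-modules has enough injectives if and only if $R$ is right noetherian. The class projectively generated by the simple modules has enough injectives if and only if every maximal right ideal is finitely generated.
\end{coro}

\begin{rem}\label{almost}
Proposition~\ref{single} also contains the theorem of \cite{Sa} that the codomain $M$ of a right almost split map $g:Y\to M$ is finitely presented. Recall that $g$ is right almost split if the maps to $M$ factoring through it are exactly those that are not split epimorphisms, and that $\End(M)$ is then local \cite{Au}.

Suppose that $M$ is not projective. Then $g$ is surjective. Put $W=\ker g$. Every non-split epimorphism onto $M$ kills the nonzero class of $g$ in $\Ext^1(M,W)$, so every $\Hom(-,W)$-exact sequence ending in $M$ splits. By Remark~\ref{ext}(2) and Proposition~\ref{single}, $M$ is pure projective. The same is trivially true if $M$ is projective. Hence some endomorphism $e$ of $M$ factors through a finitely presented module and fixes a nonzero element. Then $1-e$ is not invertible, so $e$ is, and $M$ is finitely presented.
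\end{rem}

\section{Examples of relative purities}

The three examples below mark the limits of Theorem~\ref{main}. The first concerns generation by a set.

\begin{exam}
Over any ring, the class of split sequences is both projectively and injectively generated by the class of all modules, and every module is projective and injective relative to it. Unless the ring is right pure semisimple, not all of these projectives are pure projective. So Theorems~\ref{necessity} and~\ref{main} fail for proper classes of generators.

For a less degenerate instance, fix a prime $p$ and an ordinal $\alpha>\omega$, and consider the $p^\alpha$-pure sequences of abelian groups, namely those whose class lies in $p^\alpha\Ext^1(Z,X)$. Nunke \cite{Nu} showed that this class has enough projectives and enough injectives. Its projectives include the generalized Pr\"ufer group of length $\omega+1$, which is not a direct sum of cyclic groups and so is not pure projective. By Theorem~\ref{main}, $p^\alpha$-purity is neither projectively nor injectively generated by a set.
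\end{exam}

Next, the purities in Theorem~\ref{main} are more general than the classical ones defined by finitely presented modules.

\begin{exam}
Let $\Gamma$ be the ring of continuous real functions on $[0,1]$, let $\mathfrak m$ be its maximal ideal at $0$, and let $\mathfrak p$ be the ideal of functions vanishing near $0$. The ideal $\mathfrak p$ is Kaplansky's well-known example of a projective module. Indeed, if $(u_n^2)$ is a locally finite partition of unity on $(0,1]$ with compact supports, then $x=\sum_nu_n(u_nx)$ is a finite sum for each $x\in\mathfrak p$, which provides a dual basis. This also shows that $\mathfrak p=\mathfrak p\mathfrak m$. So a finitely generated summand of a direct sum of copies of $\mathfrak p$ is projective of rank zero at $\mathfrak m$. It vanishes, because $\Gamma$ has no nontrivial idempotents.

Put $R=\Gamma[\varepsilon]/(\varepsilon^2)$, and let $M$ be $\mathfrak p$ with $\varepsilon$ acting as zero. This is a summand of a direct sum of copies of $R/\varepsilon R$, so it is pure projective. We claim that the class $\ce$ projectively generated by $M$ is not projectively generated by finitely presented modules.

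The functor $h(X)=\{x\in X:x\varepsilon=0\}/X\varepsilon$ preserves direct sums, and it satisfies $h(R)=0$ and $h(M)=\mathfrak p$. Let $X$ be a finitely presented $\ce$-projective module. By Remark~\ref{ext}(4), $X$ is a summand of a direct sum of copies of $R$ and $M$. So $X\varepsilon$ is projective over $\Gamma$, and $h(X)$ is a summand of a direct sum of copies of $\mathfrak p$. The sequence
$$
0\longrightarrow h(X)\longrightarrow X/X\varepsilon\longrightarrow X\varepsilon\longrightarrow0
$$
splits, so $h(X)$ is finitely generated, and hence zero. If finitely presented modules generated $\ce$, then $M$ would be a summand of a direct sum of such modules $X$. This contradicts $h(M)\neq0$.
\end{exam}

Finally, condition (4) of Theorem~\ref{main} cannot be replaced by its dual. If the $\Hom(-,W)$-exact sequences have enough projectives, then $W$ is pure injective, but the converse fails.

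\begin{exam}
Let $W$ be the group of $p$-adic integers, which is pure injective, and let $\ce$ be the class it injectively generates in $\Ab$. Suppose that $\ce$ has enough projectives. By Theorem~\ref{main}, they are direct sums of cyclic groups. For every prime $q$ and $n\geq1$, the non-split sequence
$$
0\longrightarrow\ints/q\longrightarrow\ints/q^{n+1}\longrightarrow\ints/q^n\longrightarrow0
$$
lies in $\ce$, because $W$ is torsion-free. So all $\ce$-projectives are free, and $\ce$ contains every short exact sequence by Remark~\ref{ext}(3). However, $0\to\ints\xrightarrow{p}\ints\to\ints/p\to0$ is not in $\ce$, since $pW\neq W$.
\end{exam}

\end{document}
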